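\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\title[Contact structures near Reebless foliations]{A short proof that contact structures near a Reebless foliation are universally tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bowden's theorem that all contact structures in some $C^0$-neighbourhood of a Reebless foliation are universally tight. A surgery along closed transversals reduces the problem to the case of a taut foliation on a closed manifold. The argument also applies to foliations of class $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

Reeb components play the same part for foliations of $3$-manifolds as overtwisted discs do for contact structures, and one expects the absence of the former to rule out the latter in any nearby contact structure. Eliashberg and Thurston \cite{ETh} proved this for taut foliations, using a closed $2$-form that is positive on the leaves to build a symplectic filling. A Reebless foliation need not admit such a form, because some of its torus leaves may meet no closed transversal.

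The Reebless case is also stated in \cite{ETh}, but with an incomplete argument. Colin \cite{Col2} showed that there exist universally tight approximations, and Vogel \cite{Vog} treated all nearby contact structures under a holonomy assumption on the torus leaves. The full statement is due to Bowden \cite{Bow1}.

\begin{thm}\label{main}
The tangent plane field of a Reebless foliation $\F$ on a closed $3$-manifold $M$ has a $C^0$-neighbourhood $\mathcal{U}_0$ in which every contact structure is universally tight.
\end{thm}

To our knowledge Bowden's has remained the only proof (cf.\ the survey \cite{Mas2}). It puts the foliation into a normal form near its torus leaves by the theorems of Kopell and Szekeres. It then normalises the contact structure there, using Giroux's theory of movies, the classification of tight structures on $T^2\times[0,1]$ and Vogel's analysis of sheets. Finally it combines a filling argument for manifolds with boundary with Colin's gluing theorem \cite{Col1}. The purpose of this note is to give a proof that needs none of these. The only tightness result we use is that of Eliashberg and Thurston for closed manifolds.

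The argument has three steps. Suppose that $\F$ is not taut. We first find a transverse link $\Lambda$ such that every point of $M$ lies on a transversal from $\Lambda$ to $\Lambda$, and such that each component of $\Lambda$ is a fibre of an incompressible torus fibred by closed transversals. These properties persist for any plane field $\xi$ near $T\F$. Next, in the universal cover the tori unwrap to planes, and by sliding the lifts of $\Lambda$ along these planes we move them off any given overtwisted disc (Lemma \ref{slide}). Finally, we replace the $k$ solid tori around $\Lambda$ by a single piece $S^1\times\Sigma$, where $\Sigma$ is a \emph{connected} surface with $k$ boundary circles. Every transversal from $\Lambda$ to $\Lambda$ can be closed up through this piece. So the new foliation is taut and the new contact structure is universally tight, although the overtwisted disc survives in a covering space (Lemma \ref{surgery}). In Section \ref{C1} we check that the same proof works for $C^1$-foliations, as was anticipated in \cite{Bow2}.

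Several ingredients are borrowed. The surgery is a form of the fibre sum along transverse knots \cite[Section 7.4]{Gei}, and the contact form on $S^1\times\Sigma$ is that of Thurston and Winkelnkemper \cite{TW}. Lemma \ref{criterion} is Sullivan's construction \cite{Sul}, applied to two plane fields at once as in \cite{CF,Mas1}; the latter paper also performs Dehn surgery along curves transverse to both. Lemma \ref{surgery} is analogous to the universal tightness of the complement of the binding of an open book (cf.\ \cite{EV}). Transverse tori parallel to torus leaves appear in the earlier work on the problem, and the use of the planes that cover them is in the spirit of \cite{Col1}.

\subsection*{Conventions:} The manifold $M$ is closed, connected and oriented, and $\wt{M}$ is its universal cover. Foliations and contact structures are cooriented and, before Section \ref{C1}, smooth. Contact structures are positive unless we say otherwise; the negative case follows by reversing the orientation. We write $S^1=\R/\Z$.

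\section{Transversals and tightness}

A contact structure $\xi$ is \emph{overtwisted} if some embedded disc is tangent to $\xi$ at all of its boundary points, and \emph{tight} otherwise. It is \emph{universally tight} if its pullback to the universal cover is tight. We need two textbook facts about transverse links \cite[Example 2.5.16, Theorem 2.6.12]{Gei}. Each component is the core of a solid torus $S^1\times B$ on which $\xi=\ker(d\theta+r^2d\varphi)$, where $(r,\varphi)$ are polar coordinates on the disc $B$. Moreover, an isotopy through transverse links extends to a compactly supported contact isotopy of the ambient manifold, which need not be compact.

By a \emph{transversal} of a foliation $\F$ we mean a non-constant piecewise smooth path whose velocity vectors are positively transverse to $\F$. If a contact structure $\xi$ is also given, we call a vector or a path \emph{ascending} when it is positively transverse to both $\F$ and $\xi$. These conditions on the velocity are open and convex. Hence corners can be rounded, and loops can be made embedded, while any one given point is kept on the curve. A foliation is \emph{taut} if every leaf meets a closed transversal, and \emph{Reebless} if it has no Reeb component.

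\begin{thm}[Eliashberg--Thurston \cite{ETh}]\label{ET}
The following hold on any closed, connected, oriented $3$-manifold.
\begin{enumerate}
\item[(a)] Every foliation other than the foliation of $S^2\times S^1$ by spheres can be $C^0$-approximated by positive and by negative contact structures.
\item[(b)] If a positive and a negative contact structure are transverse to the same volume-preserving flow, then both are universally tight.
\item[(c)] Every contact structure sufficiently $C^0$-close to a taut foliation is universally tight.
\end{enumerate}
\end{thm}

\noindent See \cite[Theorem 2.4.1 and Section 3.2]{ETh}; part (b) is stated in this form in \cite[Theorem 2.2]{KR1}. We shall use it through the following criterion.

\begin{lem}\label{criterion}
Let $\F$ be a foliation, not by spheres, and $\xi$ a contact structure on a closed, connected, oriented $3$-manifold $X$. If every point of $X$ lies on an ascending loop, then $\xi$ is universally tight.
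\end{lem}

\begin{proof}
Fix a volume form $\mu$. An embedded ascending loop has a tubular neighbourhood $S^1\times D^2$ on which $\partial_\theta$ is ascending. The pullback of a bump $2$-form on $D^2$ is a closed form $\iota_V\mu$ on $X$, where, for the right choice of sign, $V$ is a non-negative multiple of $\partial_\theta$ that is non-zero near the loop. By compactness a finite sum of such fields $V$ is ascending everywhere, and it preserves $\mu$. By Theorem \ref{ET}(a) this sum is also transverse to a negative contact structure, so Theorem \ref{ET}(b) applies.
\end{proof}

From foliation theory we need two classical results.

\begin{thm}[Novikov \cite{Nov}, Goodman \cite{Go}]\label{NG}
Let $\F$ be a foliation on $M$. A leaf that meets no closed transversal is a torus. If $\F$ is Reebless, then all leaves are $\pi_1$-injective.
\end{thm}

Following Novikov, write $p\prec q$ if there is a transversal from $p$ to $q$. This relation is transitive and open, and it depends only on the leaves through $p$ and $q$. On the set of points that lie on closed transversals, the condition $p\prec q\prec p$ is an equivalence relation. Its classes are the \emph{Novikov components} of $\F$. They are pairwise disjoint open unions of leaves. We note that
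\begin{equation}\label{reach}
\text{for every $p\in M$ there are points $a,b$ with $a\prec a\prec p\prec b\prec b$.}
\end{equation}
Indeed, let $\phi_t$ be a flow positively transverse to $\F$ and let $b$ be an $\omega$-limit point of $p$. The forward orbit of $p$ passes close to $\phi_1(b)$ and later close to $\phi_{-1}(b)$. Thus $b\prec\phi_s(p)\prec\phi_t(p)\prec b$ for some $0<s<t$, which gives $p\prec b\prec b$. Reversing time yields $a$.

\section{Transverse links and Reebless foliations}

\subsection{Tori in Novikov components}

The following lemma is the only place where Reeblessness is used.

\begin{lem}\label{torus}
Let $\F$ be Reebless and let $N\neq M$ be a Novikov component. Then $N$ contains an embedded $\pi_1$-injective torus $S$ with coordinates $(x,y)\in\R^2/\Z^2$ such that $\partial_x$ is positively transverse to $\F$.
\end{lem}

\begin{proof}
Let $q$ be a frontier point of $N$. Since Novikov components are open and disjoint, $q$ lies in none of them. By Theorem \ref{NG} the leaf $T$ through $q$ is a $\pi_1$-injective torus, and it meets no closed transversal. Identify $(T,q)$ with $(\R^2/\Z^2,0)$ and choose a collar $T\times(-1,1)$ of $T=T\times\{0\}$ on which
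\[
T\F=\ker(dz-P\,dx-Q\,dy)
\]
for some functions $P,Q$. As $N$ is a union of leaves accumulating on $q$, after possibly reversing $z$ it contains points $(0,0,z_0)$ with $z_0>0$ arbitrarily small.

For small $z\geq0$, lifting the square $[0,1]^2$ to the leaf through $(0,0,z)$ gives the graph of a function $H(\cdot,\cdot,z)$. We have $\partial_zH>0$ and $\partial_xH=P(x,y,H)$, and
\begin{equation}\label{hol}
H(1,y,z)=H(0,y,f(z)),\qquad H(x,1,z)=H(x,0,g(z)),
\end{equation}
where $f,g$ are the holonomy maps along the two axes. They are increasing, fix $0$ and commute near $0$. We fix $z_0>0$ with $(0,0,z_0)\in N$, so small that all this is valid on $[0,z_0]$ in each of the eight coordinate systems obtained by reflecting and interchanging $x$ and $y$.

If $f$ and $g$ both fixed $z_0$, then the leaf through $(0,0,z_0)$ would be a torus homologous to $T$. A closed transversal through this point would have non-zero intersection number with that leaf and would therefore meet $T$, which is impossible. Reflecting an axis inverts the corresponding holonomy map, so in one of the eight coordinate systems we have
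\[
f(z_0)\leq g(z_0)\leq z_0\qquad\text{and}\qquad f(z_0)<z_0 .
\]
It follows that $f(z)<z$ for all $z\in[g(z_0),z_0]$, since for $z<z_0$ in this interval $f(z)<f(z_0)\leq g(z_0)\leq z$. Put
\[
u(x)=(1-x)f(z_0)+xz_0,\qquad v(y)=(1-y)g(z_0)+yz_0,
\]
\[
m(x)=\frac{g(u(x))-g(u(0))}{g(u(1))-g(u(0))},
\]
and define $G\colon[0,1]^2\to(0,z_0]$ by
\[
G(x,y)=f(v(y))+\bigl(v(y)-f(v(y))\bigr)\bigl((1-y)m(x)+yx\bigr).
\]
Then $\partial_xG>0$, and since $fg(z_0)=gf(z_0)$ the boundary values are
\[
G(1,y)=v(y),\quad G(0,y)=f(v(y)),\quad G(x,1)=u(x),\quad G(x,0)=g(u(x)).
\]
By \eqref{hol} the function $s(x,y)=H(x,y,G(x,y))$ therefore descends to a Lipschitz function on $T$. Off the two axes it satisfies
\[
\partial_xs-P(x,y,s)=\partial_zH\cdot\partial_xG\geq\delta
\]
for some $\delta>0$. Let $s_\epsilon$ be a mollification of $s$. Then $s_\epsilon\to s$ uniformly and $\partial_xs_\epsilon$ is the mollification of $\partial_xs$, so $\partial_xs_\epsilon>P(x,y,s_\epsilon)$ for small $\epsilon$. Thus on the graph $S$ of $s_\epsilon$ the circles $\{y=\mathrm{const}\}$ are transverse to $\F$, and positively so after possibly reversing $x$.

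The torus $S$ is isotopic to $T$, hence $\pi_1$-injective. It is connected and covered by closed transversals, so it lies in a single Novikov component. As $G(1,1)=z_0$, the graph of $s$ meets the leaf through $(0,0,z_0)$. Since $N$ is open, this component is $N$ when $\epsilon$ is small.
\end{proof}

\subsection{Sliding a link off a compact set}

For a link $\Lambda\subset M$ we denote its full preimage in $\wt{M}$ by $\wt{\Lambda}$.

\begin{lem}\label{slide}
Let $\xi$ be a contact structure on $M$. Let $S_1,\dots,S_k$ be disjoint embedded $\pi_1$-injective tori, each with coordinates $(x,y)\in\R^2/\Z^2$ such that $\partial_x$ is transverse to $\xi$, and let $\Lambda$ be the union of the circles $\{y=0\}\subset S_i$. Then for every compact set $K\subset\wt{M}$ there is a contactomorphism $\Phi$ of $\wt{M}$ with $\Phi(\wt{\Lambda})\cap K=\emptyset$.
\end{lem}

\begin{proof}
Choose disjoint closed collars $S_i\times[-1,1]$. By $\pi_1$-injectivity, each component of their preimage is a closed subset of $\wt{M}$ of the form $\R^2\times[-1,1]$, which meets $\wt{\Lambda}$ in the lines $\R\times\Z\times\{0\}$. Only finitely many of these components meet $K$, so it suffices to treat one of them by a contactomorphism supported in its interior.

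Choose $n\in\mathbb{N}$ such that $|y|\leq n$ on the intersection of $K$ with this component, and choose numbers $n<y_{-n}<\dots<y_n<n+1$. The contact structure descends to
\[
O=S^1\times(-n-1,n+1)\times(-1,1).
\]
For $t\in[0,1]$ the circles
\[
S^1\times\{(1-t)j+ty_j\}\times\{0\},\qquad j=-n,\dots,n,
\]
are disjoint and transverse, so they form an isotopy of transverse links in $O$. Extend it to a compactly supported contact isotopy of $O$ and lift this to $\R\times(-n-1,n+1)\times(-1,1)$. The support of the lift is closed in $\wt{M}$, so we can extend it by the identity. The time-one map moves the lines with $|j|\leq n$ into $\{y>n\}$ and fixes the others, after which none of them meets $K$.
\end{proof}

\subsection{Surgery along a transverse link}

\begin{lem}\label{surgery}
Let $\F$ be a foliation and $\xi$ a contact structure on $M$. Let $\Lambda=\lambda_1\cup\dots\cup\lambda_k$ be an ascending link such that
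\begin{enumerate}
\item[(i)] every point of $M$ lies on an ascending path with both ends on $\Lambda$;
\item[(ii)] the preimage of each $\lambda_i$ in $\wt{M}$ consists of infinitely many lines.
\end{enumerate}
Then the pullback of $\xi$ to $\wt{M}\setminus\wt{\Lambda}$ is tight.
\end{lem}

\begin{proof}
Suppose that $D\subset\wt{M}\setminus\wt{\Lambda}$ is an overtwisted disc. Its image in $M$ is compact and misses $\Lambda$. So it also misses a thin closed tubular neighbourhood $U=S^1\times B$ of $\Lambda$, where $B=B_1\sqcup\dots\sqcup B_k$ is a union of discs and $\xi=\ker(d\theta+r^2d\varphi)$ on $U$. Near $\Lambda$, extend $\theta|_\Lambda$ to a circle-valued function that is constant on the plaques of $\F$, and write it as $\theta+h$ with $h$ real-valued and $h|_\Lambda=0$. After shrinking $U$ we then have
\[
T\F=\ker(d\theta+dh),\qquad 1+\partial_\theta h>0\qquad\text{on }U.
\]

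\emph{The new manifold.} Let $\Sigma$ be a compact, connected, oriented surface of genus one with $k$ boundary circles. Identify a closed collar $A$ of $\partial\Sigma$ with a collar of $\partial B$, preserving orientations, and set
\[
X=(M\setminus\operatorname{int}U)\cup(S^1\times\Sigma).
\]
Extend $r^2d\varphi$ from $A$ to a $1$-form $\beta_0$ on $\Sigma$. By Stokes' theorem
\[
\int_\Sigma d\beta_0=\int_Bd(r^2d\varphi)>\int_Ad\beta_0,
\]
so there is an area form $\sigma$ on $\Sigma$ that agrees with $d\beta_0$ on $A$ and has the same total integral. As $\Sigma$ is connected, $\sigma-d\beta_0=d\eta$ for a $1$-form $\eta$ that vanishes near $\partial\Sigma$. Put $\beta=\beta_0+\eta$, so that $d\beta>0$. Let $\chi\colon\Sigma\to[0,1]$ equal $1$ near $\partial\Sigma$ and vanish outside a smaller collar than $A$. On $S^1\times\Sigma$ the formulae
\[
\xi'=\ker(d\theta+\beta),\qquad T\F'=\ker\bigl(d\theta+d(\chi h)\bigr)
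\]
define a contact structure and a foliation for which $\partial_\theta$ is ascending, because $1+\chi\,\partial_\theta h>0$. They agree with $\xi$ and $\F$ near the boundary and so extend to $X$. The level sets of $\theta+\chi h$ are graphs over $\Sigma$, which has genus one, so $\F'$ is not a foliation by spheres.

\emph{The structure $\xi'$ is universally tight.} Any two points of $S^1\times\Sigma$ are joined by an ascending path: follow a path in the connected surface $\Sigma$ while winding sufficiently often in the $\theta$-direction. In particular, every point of $S^1\times\Sigma$ lies on an ascending loop. Any other point $p\in X$ lies in $M\setminus U$. By (i) there is an ascending path through $p$ in $M\setminus\operatorname{int}U$ with both ends on $\partial U$, and we close it up inside $S^1\times\Sigma$. Hence Lemma \ref{criterion} applies.

\emph{The disc survives.} Let $E\subset\wt{M}$ be the preimage of $M\setminus\operatorname{int}U$, so that $D\subset\operatorname{int}E$. By (ii), for each $i$ the part of $\partial E$ over $S^1\times\partial B_i$ consists of countably infinitely many cylinders $\R\times\partial B_i$. Enumerate them as $C_{i,1},C_{i,2},\dots$. For each $j$, attach a copy of $\R\times\Sigma$ to $E$ along $C_{1,j}\sqcup\dots\sqcup C_{k,j}$, using lifts of the gluing maps that define $X$. The result is a covering space of $X$ in which $D$ is an overtwisted disc for the pullback of $\xi'$. This disc lifts to the universal cover of $X$, a contradiction.
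\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
By Theorem \ref{ET}(c) we may assume that $\F$ is not taut, so that no Novikov component is all of $M$. In each Novikov component $N$ choose a torus $S_N$ as in Lemma \ref{torus}, and let $\lambda_N\subset S_N$ be the circle $\{y=0\}$. These tori are pairwise disjoint.

Let $p\in M$. Any two points of the same Novikov component are joined by a transversal. So by \eqref{reach}, $p$ is an interior point of a smooth transversal that starts on some $\lambda_N$ and ends on some $\lambda_{N'}$. Displacing this path by small translations in a chart at $p$, cut off away from $p$, gives a $C^1$-compact family of transversals that have the same ends and sweep out a neighbourhood of $p$. Finitely many such neighbourhoods cover $M$. Let $N_1,\dots,N_k$ be the distinct Novikov components in which the corresponding families start or end, and put $\Lambda=\lambda_{N_1}\cup\dots\cup\lambda_{N_k}$.

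The velocity vectors of these finitely many families, together with the vectors $\partial_x$ on $S_{N_1},\dots,S_{N_k}$, form a compact subset of $TM$. Let $\mathcal{U}_0$ be the set of cooriented plane fields to which all of these vectors are positively transverse. It is a $C^0$-open neighbourhood of $T\F$.

Let $\xi\in\mathcal{U}_0$ be a contact structure. By construction the hypotheses of Lemma \ref{slide} hold, the link $\Lambda$ is ascending, and condition (i) of Lemma \ref{surgery} is satisfied. Condition (ii) holds because the tori are $\pi_1$-injective. If $D\subset\wt{M}$ were an overtwisted disc, then Lemma \ref{slide} with $K=D$ would give an overtwisted disc $\Phi^{-1}(D)$ in $\wt{M}\setminus\wt{\Lambda}$, contradicting Lemma \ref{surgery}.
\end{proof}

\section{Foliations of lower regularity}\label{C1}

Bowden \cite{Bow2} remarks that the proof in \cite{Bow1} depends on the foliation being of class $C^2$, and suggests that $C^1$ should suffice. The argument above confirms this. Here a foliation is of class $C^1$ if it has foliation charts that are $C^1$-diffeomorphisms.

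\begin{thm}
Theorem \ref{main} holds for Reebless foliations of class $C^1$.
\end{thm}

\begin{proof}
The quoted results remain available. A $C^1$-foliation is a $C^0$-limit of positive (or of negative) contact structures if and only if it is not a foliation of $S^2\times S^1$ by spheres (\cite{Bow2,KR2}; see \cite[Theorem 7.1]{KR3}). This gives Theorem \ref{ET}(a). Part (b) involves no foliation. Part (c) is vacuous for a foliation by spheres, and otherwise follows from (a) and (b) by means of a transverse volume-preserving flow, constructed as in Lemma \ref{criterion}. For Theorem \ref{NG} see \cite{Sol} and \cite[Theorem 6.3.5]{CC}. The properties of $\prec$ hold because transversals built in $C^1$-charts can be smoothed.

In Lemma \ref{torus} we take a $C^1$-collar. Then $H,f,g$ and $G$ are of class $C^1$ and $P$ is continuous, which is all that the proof uses. It produces a $C^1$-embedded torus, and any sufficiently $C^1$-close smooth embedding has the same properties. In Lemma \ref{surgery} the function $h$, and hence the foliation $\F'$, is of class $C^1$. Lemma \ref{criterion} still applies, since it uses only the continuity of $T\F'$ and Theorem \ref{ET}(a),(b). The rest of the proof is unchanged.
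\end{proof}

Continuity of the tangent plane field alone is not enough. Kazez and Roberts \cite[Theorem 7.4]{KR3} construct Reebless foliations with continuous tangent plane field that are $C^0$-limits of overtwisted contact structures.

\end{document}
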